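\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\mm}{{\bf m}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}

\begin{document}

\title{Saito's criterion for quasihomogeneity in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that K.~Saito's characterization of quasihomogeneous
  isolated hypersurface singularities by the equality of the Milnor
  number $\mu$ and the Tjurina number holds in odd characteristic
  $p>\mu^3$, in any number of variables.  For $\mu\geq 1200$ we
  determine all exceptions with $p>(\mu-3)^3/27$: they are the
  singularities $T_{a,b,c}$ in characteristic $abc-ab-bc-ca$.  For plane
  curves the criterion holds when $p>2\mu^2$, and the exponent $2$ is
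  optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, $R=K[[x_1,\ldots,x_n]]$, and
$\mm$ the maximal ideal of $R$.  A power series $f\in\mm^2$ has a
Jacobian ideal $J(f)=(\partial f/\partial x_1,\ldots,\partial
f/\partial x_n)$, and its Milnor and Tjurina numbers are
\[ \mu=\dim_K R/J(f),\qquad \tau=\dim_K R/(f,J(f)). \]
We assume throughout that $\mu$ is finite.  Two series are {\it right
equivalent\/} if a $K$-automorphism of $R$ takes one to the other, and
{\it contact equivalent\/} if this holds up to a unit factor.

Given positive rational numbers $q_1,\ldots,q_n$, the {\it weight\/} of
a monomial $x^v$ is $q(v)=\sum_i q_iv_i$.  A polynomial $g$ is {\it
quasihomogeneous\/} if, for some choice of the $q_i$, all its monomials
have weight $1$.  We call it {\it tame\/} if the $q_i$ can be chosen
with denominators invertible in $K$.  In that case
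\begin{equation}\label{euler}
g=\sum_{i=1}^n q_ix_i\frac{\partial g}{\partial x_i},
\end{equation}
so $\mu=\tau$ for every series right equivalent to $g$.  In
characteristic zero the converse is a theorem of K.~Saito\cite{S} (see
also \cite[Theorem 2.1]{BGM}).
\begin{theorem}[Saito]\label{saito}
Suppose ${\rm char}\;K=0$.  Then $\mu=\tau$ if and only if $f$ is right
equivalent to a quasihomogeneous polynomial.
\end{theorem}

In characteristic $p$ this fails, even for $p$ much larger than $\mu$.
For example, in characteristic $103$ the polynomial
$x_1^5+x_2^6+x_3^7+x_1x_2x_3$ has $\mu=\tau=17$, but it is not contact
equivalent to a quasihomogeneous polynomial (see section 6).  The
problem is thus to determine how large $p$ must be, in terms of $\mu$,
for the criterion to hold.

Boubakri, Greuel, and Markwig\cite[section 2]{BGM} showed that several
properties of quasihomogeneous polynomials persist in characteristic $p$
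in the tame case.  Greuel and Pham\cite{GPh} found a substitute for the
related theorem of Mather and Yau, and Ma and Zuo\cite{MZ} recently
obtained a sharp upper bound for the ratio of the (generalized) Milnor
number to $\tau$ in every characteristic.  For the case $\mu=\tau$,
finite determinacy and the Lefschetz principle extend
Theorem~\ref{saito} to all $p$ sufficiently large in terms of $n$ and
$\mu$, but we know of no explicit bound in the literature, even for
plane curves.  We prove the following.

\begin{theorem}\label{cubic}
Suppose that $K$ has odd characteristic $p>\mu^3$.  Then $\mu=\tau$ if
and only if $f$ is right equivalent to a tame quasihomogeneous
polynomial.  If the Hessian matrix of $f$ at the origin has corank at
most $2$, in particular if $n\leq 2$, the same holds for $p>2\mu^2$.
\end{theorem}

We show in section 6 that the exponent $2$ for plane curves cannot be
lowered.  In three or more variables we can identify the largest
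characteristics in which the criterion fails, together with the
singularities responsible.  These are the singularities of type
$T_{a,b,c}$ (see \cite{AGV}),
\begin{equation}\label{T}
x_1^a+x_2^b+x_3^c+\lambda x_1x_2x_3+x_4^2+\cdots+x_n^2,\qquad
a,b,c\geq 4,\quad\lambda\in K^{\times},
\end{equation}
for which
\begin{equation}\label{D}
p=abc-ab-bc-ca.
\end{equation}

\begin{theorem}\label{sharp}
Suppose that $\mu\geq 1200$ and that $K$ has characteristic
$p>(\mu-3)^3/27$.  Then $\mu=\tau$ if and only if $f$ is right
equivalent either to a tame quasihomogeneous polynomial or to a
polynomial \eqref{T} satisfying \eqref{D}.  In the second case
$\mu=a+b+c-1$ and $f$ is not contact equivalent to any quasihomogeneous
polynomial.
\end{theorem}

When $\mu=a+b+c-1$, the right-hand side of \eqref{D} equals
$(a-1)(b-1)(c-1)-\mu$, which is at most
$(\mu-2)^3/27-\mu=(\mu+1)^2(\mu-8)/27$.  This gives the following.

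\begin{corollary}\label{threshold}
If $\mu\geq 1200$, the conclusion of Theorem $\ref{cubic}$ holds in
every characteristic $p>(\mu+1)^2(\mu-8)/27$.
\end{corollary}

{\it Remark}.  Take $(a,b,c)=(m-1,m,m+1)$.  Then $\mu=3m-1$, the bound
of Corollary~\ref{threshold} is $m^3-3m^2$, and the criterion fails in
characteristic $m^3-3m^2-m+1$ whenever this number is prime and $m\geq
5$.  For instance, when $\mu=1223$ the criterion holds for all
$p>67417920$ and fails for $p=67417513$.  Bunyakovsky's conjecture
predicts infinitely many primes of this form, which would make the
constant $1/27$ asymptotically optimal.  Theorem~\ref{sharp} itself is
unconditional.  We do not classify the exceptions in smaller
characteristic.

The proofs use the equality $\mu=\tau$ only to produce a grading in
which the degree of $f$ has order $p$.  They therefore also give a
result in characteristic zero.

\begin{theorem}\label{zero}
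Suppose that ${\rm char}\;K=0$ and that $\zeta f$ is right equivalent to
$f$, where $\zeta$ is a root of unity of odd prime order $p$.  If
$p>\mu^3$, then $f$ is right equivalent to a quasihomogeneous
polynomial.  If $\mu\geq 1200$ and $p>(\mu-3)^3/27$, then $f$ is right
equivalent either to a quasihomogeneous polynomial or to a polynomial
\eqref{T} satisfying \eqref{D}.
\end{theorem}

This may be compared with Chulkov's inequality $p\leq\mu+1$ for a germ
$f\in\mm^3$ that is {\it invariant\/} under an automorphism of order $p$
(see \cite{P}).

The main step in the proofs is to attach to each variable a rational
weight in $(0,1/2)$ whose denominator is less than $2\mu$.  These
weights are read off from the curves on which all but one of the partial
derivatives of $f$ vanish.  Every monomial of $f$ then has weight
congruent to $1$ modulo $p$, so its weight is either exactly $1$ or
separated from $1$ by a gap.  We show that when $p>2\mu^2$, a monomial
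of weight less than $1$ can arise only from the interaction of three
different denominators.  This accounts for the exponent $3$.

\section{Isolated critical points}

In this section $K$ is any algebraically closed field of characteristic
different from~$2$.  By a {\it monomial of\/} $f$ we mean one whose
coefficient in $f$ is nonzero.  The first two lemmas are classical (see
\cite{MO}, \cite{AGV}, and \cite{T}).  We include proofs to make clear
that they are valid in characteristic $p$.

\begin{lemma}\label{bezout}
Give $x_1,\ldots,x_n$ rational weights $u_1,\ldots,u_n\in(0,1)$.
Suppose every monomial of $f$ has weight at least $1$, and let $f_0$ be
the sum of the terms of weight $1$.  Then
\[ \mu\geq\prod_{i=1}^n\Bigl(\frac{1}{u_i}-1\Bigr). \]
If the partial derivatives of $f_0$ have no common zero other than the
origin, then the Milnor numbers of $f$ and $f_0$ both equal this
product, and $J(f_0)$ contains every monomial of weight greater than
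$\sum_i(1-2u_i)$.
\end{lemma}

{\it Proof}.  Let $h$ be a common denominator of the $u_i$.  The
substitution $x_i=t_i^{hu_i}$ makes $K[[t_1,\ldots,t_n]]$ a free
$R$-module of rank $\prod_i hu_i$ and takes $\partial f/\partial x_i$ to
a series of order at least $h(1-u_i)$.  The colength of an ideal
generated by $n$ series is at least the product of their orders, with
equality if their initial forms have no nontrivial common zero
\cite[Corollary 12.4]{F}.  This gives the assertions on Milnor numbers.
Under the last hypothesis the partial derivatives of $f_0$ form a
regular sequence, so $R/J(f_0)$ has Poincar\'e series
$\prod_i(1-t^{1-u_i})/(1-t^{u_i})$, whose degree is $\sum_i(1-2u_i)$.

Taking all $u_i$ equal to $1/3$, we get
\begin{equation}\label{twon}
\mu\geq 2^n\qquad\text{if $f\in\mm^3$.}
\end{equation}

\begin{lemma}[Tougeron]\label{tougeron}
If $r\in\mm J(f)^2$, then $f+r$ is right equivalent to $f$.
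\end{lemma}

{\it Proof}.  Let $y$ be the column vector of partial derivatives of
$f$, and write $r=y^{T}Cy$, where the matrix $C$ has entries in $\mm$.
There is a matrix $G(x,\xi)$ of power series such that
$f(x+\xi)=f(x)+y^{T}\xi+\xi^{T}G(x,\xi)\xi$.  The map $X\mapsto
C-X^{T}G(x,Xy)X$ is an $\mm$-adic contraction on matrices with entries
in $\mm$.  For its fixed point $X$, the substitution $x\mapsto x+Xy$ is
an automorphism of $R$ taking $f$ to $f+r$.

The next lemma uses the Jordan decomposition, as in \cite{S}.

\begin{lemma}\label{grading}
Assume either that ${\rm char}\;K=p>\mu$ and $\mu=\tau$, or that ${\rm
char}\;K=0$ and $\zeta f$ is right equivalent to $f$ for a root of unity
$\zeta$ of prime order $p$.  Then, after a change of coordinates, there
exist an abelian group $\Gamma$, an element $\gamma\in\Gamma$ of order
$p$, and $w_1,\ldots,w_n\in\Gamma$ such that
\begin{equation}\label{class}
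\sum_{i=1}^n v_iw_i=\gamma\qquad\text{for every monomial $x^v$ of $f$.}
\end{equation}
\end{lemma}

{\it Proof}.  In the first case there is a derivation
$\theta=\sum_j\xi_j\,\partial/\partial x_j$ with $\theta f=f$.
Differentiating this equation shows that $\theta J(f)\subseteq J(f)$.
For each $i$, let $e$ be the least integer with $x_i^e\in J(f)$, so that
$1\leq e\leq\mu<p$.  Then $ex_i^{e-1}\xi_i\in J(f)$, hence $\xi_i$ is
not a unit.  Thus $\theta\mm\subseteq\mm$.  We take for $\Gamma$ the
additive group of $K$ and put $\gamma=1$.  In the second case let
$\theta$ be an automorphism with $\theta f=\zeta f$, and take
$\Gamma=K^{\times}$, $\gamma=\zeta$.  We write $\Gamma$ additively in
both cases.

The operator $\theta$ acts on each $R/\mm^k$.  For $w\in\Gamma$, let
$R_w$ be the inverse limit of the generalized eigenspaces with
eigenvalue $w$.  Then $R_wR_{w'}\subseteq R_{w+w'}$.  The transition
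maps between generalized eigenspaces are surjective, so a basis of
$\mm/\mm^2$ consisting of generalized eigenvectors lifts to coordinates
$x_i\in\mm\cap R_{w_i}$.  The monomials of degree less than $k$ in these
coordinates form a basis of $R/\mm^k$ consisting of generalized
eigenvectors.  Since $f\in R_{\gamma}$, we obtain \eqref{class}.

\section{Reduction to a lemma on weights}

By the splitting lemma\cite{GPf}, $f$ is right equivalent to
\[ g(x_1,\ldots,x_r)+x_{r+1}^2+\cdots+x_n^2, \]
where $r$ is the corank of the Hessian matrix and $g\in\mm^3$ is unique
up to right equivalence.  If $r=0$ there is nothing to prove.  Otherwise
$g$ has the same Milnor and Tjurina numbers as $f$, and $\zeta g$ is
right equivalent to $g$ if $\zeta f$ is right equivalent to $f$.  Since
the variables $x_{r+1},\ldots,x_n$ may be given weight $1/2$, it
suffices to treat $g$.  We have $\mu\geq 2$ by \eqref{twon}, so each of
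the bounds on $p$ in Theorems \ref{cubic}, \ref{sharp}, and~\ref{zero}
implies $p>2\mu^2$.

In view of Lemma~\ref{grading}, we assume from here to the end of
section 5 that
\begin{equation}\label{hyp}
f\in\mm^3,\qquad p>2\mu^2,\qquad {\rm char}\;K\in\{0,p\},\qquad
\text{and \eqref{class} holds.}
\end{equation}
We write $J=J(f)$ and $N=\{1,\ldots,n\}$.  Theorem~\ref{cubic} and the
first assertion of Theorem~\ref{zero} follow from \eqref{euler} and the
next proposition.

\begin{proposition}\label{main}
If $f$ is not right equivalent to a tame quasihomogeneous polynomial,
then $n\geq 3$ and $p\leq\mu^3$.
\end{proposition}

The proof depends on the following lemma, which is proved in section 4.
By an {\it arc\/} we mean a local $K$-algebra homomorphism
$\alpha:R\rightarrow K[[s]]$.  We write $\ord\alpha(J)$ for the least
order of the series $\alpha(\partial f/\partial x_j)$.

\begin{lemma}\label{key}
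There exist rational numbers $q_1,\ldots,q_n\in(0,1/2)$, with
denominators $h_1,\ldots,h_n$ in lowest terms, that have the following
properties.

{\rm (a)} For each $i$ we have $h_i(1-q_i)\leq\mu$.  In particular,
$h_i<2\mu$.

{\rm (b)} For each monomial $x^v$ of $f$, the numerator of $q(v)-1$ is
divisible by $p$.

{\rm (c)} If $\alpha$ is an arc with $\alpha(x_i)\neq 0$, then
$\ord\alpha(J)<\lceil 1/q_i\rceil\ord\alpha(x_i)$.
\end{lemma}

We fix such $q_i$ and use them to assign weights to monomials.  For
$I\subseteq N$ put
\[ h_I={\rm lcm}(h_i:i\in I),\qquad
\nu(I)=\prod_{i\in I}\Bigl(\frac{1}{q_i}-1\Bigr). \]
Each factor of $\nu(I)$ exceeds $1$, so $\nu(I)$ increases with $I$.  If
$x^v$ is a monomial of $f$ involving only variables indexed by $I$, then
Lemma~\ref{key}(b) gives
\begin{equation}\label{gap}
q(v)=1\qquad\text{or}\qquad |q(v)-1|\geq p/h_I.
\end{equation}

Let $a_i\geq 2$ be the order of $J$ along the $x_i$-axis.  Then $f$ has
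a monomial $x_i^{a_i}x_j$ for some $j$, possibly equal to $i$.  Choose
one such $j$ and call it $\kappa(i)$.  By Lemma~\ref{key}(c) we have
$a_iq_i<1$, so $|a_iq_i+q_j-1|<1-q_j$.  Since
$h_ih_j(1-q_j)<2\mu^2<p$, it follows from \eqref{gap} that
\begin{equation}\label{axis}
a_iq_i+q_{\kappa(i)}=1\qquad\text{for $i=1,\ldots,n$.}
\end{equation}
In particular, $h_{\kappa(i)}$ divides $h_i$, and $h_i$ divides
$a_ih_{\kappa(i)}$.  Let $\bar{I}$ denote the smallest subset of $N$
that contains $I$ and is stable under $\kappa$.

The following estimate is a variant of the one Hertling and
Kurbel\cite[section~4]{HK} derived from the graph of $\kappa$ to bound
the degree of a quasihomogeneous singularity by its Milnor number.

\begin{lemma}\label{denominator}
For every $I\subseteq N$ we have $h_I\prod_{i\in I}(1-q_i)\leq
\nu(\bar{I})$.
\end{lemma}

{\it Proof}.  For each cycle $C$ of $\kappa$ in $\bar{I}$, fixed points
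included, put $A_C=\prod_{i\in C}a_i$.  Applying \eqref{axis} around the
cycle shows that $h_j$ divides $A_C-(-1)^{|C|}$ for $j\in C$.  Hence
$q_j\geq 1/(A_C+1)$, that is,
\begin{equation}\label{cycle}
(1+1/A_C)(1-q_j)\leq 1\qquad\text{for $j\in C$.}
\end{equation}
Every $h_i$ with $i\in\bar{I}$ divides the product of the numbers
$A_C-(-1)^{|C|}$ and of the $a_j$ with $j\in\bar{I}$ lying on no cycle.
Let $d_j$ be the number of preimages of $j$ in $\bar{I}$.  Using
$a_i=(1-q_{\kappa(i)})/q_i$, we get
\[ h_I\leq\prod_C(1+1/A_C)\prod_{i\in\bar{I}}a_i
=\nu(\bar{I})\prod_C(1+1/A_C)\prod_{j\in\bar{I}}(1-q_j)^{d_j-1}. \]
Multiply both sides by $\prod_{i\in I}(1-q_i)$.  The exponent of each
$1-q_j$ on the right is then nonnegative, because $d_j\geq 1$ for
$j\in\bar{I}\setminus I$.  On each cycle $C$ some exponent is positive,
namely that of the first point of $C$ on the orbit of an element of $I$.
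The lemma now follows from \eqref{cycle}.

Call a monomial of $f$ {\it light\/} if its weight is less than $1$.
Suppose $x^v$ is light and let $I=\{i:v_i>0\}$.  Since
$1-q(v)\leq 1-\sum_{i\in I}q_i\leq\prod_{i\in I}(1-q_i)$, inequality
\eqref{gap} and Lemma~\ref{denominator} give
\begin{equation}\label{light}
p\leq h_I\prod_{i\in I}(1-q_i)\leq\nu(\bar{I}).
\end{equation}
In the other direction, a set on which $\nu$ is large produces a light
monomial.  We say that $x^v$ is {\it adjacent\/} to $S\subseteq N$ if
$\sum_{j\notin S}v_j\leq 1$.

\begin{lemma}\label{adjacent}
If $\nu(S)>\mu$, then $f$ has a light monomial adjacent to $S$.
\end{lemma}

{\it Proof}.  Put $u_i=q_i$ for $i\in S$ and $u_i=1/2$ for $i\notin S$.
Then $\prod_i(1/u_i-1)=\nu(S)>\mu$, so by Lemma~\ref{bezout} some
monomial $x^v$ of $f$ has $\sum_i u_iv_i<1$.  It is adjacent to $S$, and
it is light because $q_i\leq u_i$ for all $i$.

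Let $f_S$ be the sum of the terms of $f$ that have weight $1$ and
involve only the variables indexed by $S$.

\begin{lemma}\label{isolated}
Suppose that every monomial of $f-f_S$ adjacent to $S$ has weight at
least $2$.  Then the partial derivatives of $f_S$ have no common zero in
$K^S$ other than the origin.
\end{lemma}

{\it Proof}.  Let $(c_i)_{i\in S}$ be a common zero with $c_l\neq 0$,
and put $h=h_S$.  Define an arc by $\alpha(x_i)=c_is^{hq_i}$ for $i\in
S$ and $\alpha(x_i)=0$ for $i\notin S$.  The contribution of $f_S$ to
$\alpha(\partial f/\partial x_j)$ is zero, as is that of any monomial
not adjacent to $S$.  Hence $\ord\alpha(J)\geq\min_j h(2-q_j)>3h/2$.
But Lemma~\ref{key}(c) gives $\ord\alpha(J)<h(1+q_l)<3h/2$, a
contradiction.

\medskip
{\it Proof of Proposition $\ref{main}$}.  We first show that $f$ has a
light monomial.  Suppose not.  Then $\nu(N)\leq\mu$ by
Lemma~\ref{adjacent}.  Put $\sigma=\sum_i(1-2q_i)$.  By
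Lemma~\ref{denominator} and \eqref{twon},
\[ \frac{p}{h_N}>2\mu\prod_{i=1}^n(1-q_i)\geq
2\prod_{i=1}^n(2-2q_i)\geq 2+2\sigma. \]
By \eqref{gap}, every monomial of $f-f_N$ has weight greater than
$3+2\sigma$.  Lemmas \ref{isolated} and~\ref{bezout} show that every
monomial of weight greater than $\sigma$ is a combination of the partial
derivatives of $f_N$.  These derivatives have weight less than $1$, and
the coefficients may be taken weighted homogeneous.  Applying this three
times, and using that ideals of $R$ are closed, we get $f-f_N\in
J(f_N)^3$.  By Lemma~\ref{tougeron}, $f$ is right equivalent to $f_N$,
which is tame since $h_i<p$ for all $i$.  This contradicts the
hypothesis.  So $f$ has a light monomial, and $\nu(N)\geq p>\mu$ by
\eqref{light}.

For $i\in N$ put
\[ S_i=\{j\in N: h_j\text{ divides }h_i\}. \]
This set contains $i$ and is stable under $\kappa$.  We claim that
\begin{equation}\label{block}
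\nu(S_i)\leq\mu.
\end{equation}
Otherwise there is a light monomial adjacent to $S_i$.  If it involves a
variable $x_j$ with $j\notin S_i$, the first inequality of \eqref{light}
gives $p\leq h_ih_j(1-q_j)<2\mu^2$.  If it involves no such variable, we
get $p\leq h_i$.  Both contradict \eqref{hyp}.

Define $U_0=\emptyset$ and $U_k=U_{k-1}\cup S_{i_k}$, where $i_k$ is
chosen to maximize
\[ \rho_k=\nu(S_{i_k}\setminus U_{k-1}). \]
Then $\rho_1\geq\rho_2\geq\cdots$ and $\nu(U_k)=\rho_1\cdots\rho_k$.
The sets $U_k$ exhaust $N$, so there is a least $k$ with $\nu(U_k)>\mu$,
and $k\geq 2$ by \eqref{block}.  By Lemma~\ref{adjacent} there is a
light monomial whose variables are indexed by elements of $U_k\cup S_j$,
for some $j$.  This set is stable under $\kappa$, and $\nu(S_j\setminus
U_k)\leq\rho_k$.  Since $\rho_k^{k-1}\leq\nu(U_{k-1})\leq\mu$,
inequality \eqref{light} gives
\[ p\leq\nu(U_k\cup S_j)\leq\nu(U_{k-1})\rho_k^2\leq
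\mu^{1+2/(k-1)}. \]
As $p>\mu^2$, we must have $k=2$.  Thus there are three sets
$T_1,T_2,T_3$ among $S_1,\ldots,S_n$ such that
\begin{equation}\label{three}
p\leq\nu(T_1\cup T_2\cup T_3)\leq\mu^3.
\end{equation}
If $n\leq 2$, then \eqref{block} would give $p\leq\nu(N)\leq\mu^2$.
Hence $n\geq 3$, and the proposition is proved.

\section{Proof of Lemma \ref{key}}

Put $y_i=\partial f/\partial x_i$.  These series form a system of
parameters of $R$, so $R$ is a free module of rank $\mu$ over
$K[[y_1,\ldots,y_n]]$.  Fix $l\in N$.  The characteristic polynomial of
multiplication by $x_l$ gives a relation
\begin{equation}\label{charpoly}
x_l^{\mu}+\sum_{m=1}^{\mu}c_m(y_1,\ldots,y_n)\,x_l^{\mu-m}=0.
\end{equation}
Since $x_l$ is nilpotent modulo $J$, the $c_m$ have no constant term.
Let $W_m$ be the order of $c_m(0,\ldots,0,y_l,0,\ldots,0)$ in $y_l$, so
that $1\leq W_m\leq\infty$.  We define
\begin{equation}\label{defq}
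q_l=\min_{1\leq m\leq\mu}\frac{W_m}{m+W_m},
\end{equation}
where the fraction is read as $1$ if $W_m=\infty$.

The point of this definition is that adding $tx_l^e$ to $f$ does not
split the critical point when $eq_l\geq 1$.  Over ${\bf C}$, the next
lemma would then follow from the theorem of L\^e and Saito on families
with constant Milnor number (\cite{LS}, see also \cite{G}).  We give an
algebraic proof that is also valid in characteristic $p>\mu$.

\begin{lemma}\label{integral}
Let $e\geq 2$ be an integer with $eq_l\geq 1$, and put $g=x_l^e$.  Then
there is a relation
\[ g^{\mu}+b_1g^{\mu-1}+\cdots+b_{\mu}=0\qquad\text{with $b_m\in
J^{m+1}$.} \]
\end{lemma}

{\it Proof}.  Put $R'=R[[t]]$, $F=f+tg$, and $z_i=\partial F/\partial
x_i$.  Thus $z_i=y_i$ for $i\neq l$ and $z_l=y_l+etx_l^{e-1}$.  The ring
$R'$ is free of rank $\mu$ over $B=K[[z_1,\ldots,z_n,t]]$.

We first show that every $x_i$ is nilpotent in $R'/(z_1,\ldots,z_n)$.
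In this ring $y_i=0$ for $i\neq l$ and $y_l=-etx_l^{e-1}$.  The
hypothesis on $e$ says that $(e-1)W_m\geq m$ for all $m$.  Hence each
term of the sum in \eqref{charpoly} becomes a multiple of $tx_l^{\mu}$,
and so $x_l^{\mu}=0$.  Therefore $y_l$ is nilpotent.  Since
$\mm^{\mu}\subseteq J$, every $x_i$ is nilpotent.

Let $L_0\subseteq L$ be the fraction fields of $B$ and $R'$.  The
extension has degree $\mu<p$, so it is separable.  Let $\omega$ be the
valuation of $L_0$ given by the order in $z_1,\ldots,z_n$, and denote
also by $\omega$ any one of its extensions to $L$.  Then $\omega\geq 0$
on $R'$, and by the preceding paragraph
\begin{equation}\label{positive}
\omega(x_i)>0\qquad\text{for $i=1,\ldots,n$.}
\end{equation}
The ramification index $\epsilon$ of $\omega$ is at most $\mu$.  The
values of $\omega$ lie in $\epsilon^{-1}{\bf Z}$ and therefore have
well-defined images in $K$.

Consider the derivations $D=\partial/\partial t$ and $E=\sum_i
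z_i\,\partial/\partial z_i$ of $B$.  They extend uniquely to $L$.  We
claim that for every $\phi\in L^{\times}$,
\begin{equation}\label{log}
\omega\Bigl(\frac{D\phi}{\phi}\Bigr)\geq 0,\qquad
\omega\Bigl(\frac{E\phi}{\phi}-\omega(\phi)\Bigr)>0.
\end{equation}
The set of elements satisfying \eqref{log} is closed under products and
quotients, and under those sums whose valuation is the least valuation
of their terms.  For $\phi\in B$, one sees \eqref{log} by inspecting the
terms of lowest degree in $z$.  Hence it holds on $L_0$, and by
continuity on the completion $\hat{L}_0$.

The derivations extend further to the completion $\hat{L}$, which has
degree at most $\mu$ over $\hat{L}_0$.  The residue field extension is
thus separable.  By Hensel's lemma, the maximal unramified subextension
$L_1$ is generated by a unit $\eta$ whose minimal polynomial $Q$ has
integral coefficients and is irreducible and separable modulo the
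maximal ideal.  Applying $D$ and $E$ to the equation $Q(\eta)=0$, and
using that $Q'(\eta)$ is a unit, we get $\omega(D\eta)\geq 0$ and
$\omega(E\eta)>0$.  Expanding elements of $L_1$ in the basis of powers
of $\eta$ now gives \eqref{log} on $L_1$.  Since $\epsilon$ is
invertible in $K$, Hensel's lemma also gives a uniformizer $\pi$ of
$\hat{L}$ with $\pi^{\epsilon}\in L_1$.  Then $\pi$ satisfies
\eqref{log} because $\pi^{\epsilon}$ does.  Expanding in the basis
$1,\pi,\ldots,\pi^{\epsilon-1}$ proves \eqref{log} on $\hat{L}$.

We apply \eqref{log} to the Legendre transform
\[ \Phi=\sum_{i=1}^n x_iz_i-F. \]
Since $R'$ is finite over $B$, suitable nonzero multiples of $D$ and $E$
are $K$-derivations of the power series ring $R'$.  So the chain rule in
the variables $x_1,\ldots,x_n,t$ applies to $D$ and $E$, and it gives
\begin{equation}\label{legendre}
E\Phi=\sum_{i=1}^n x_iz_i,\qquad D\Phi=-g.
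\end{equation}
In particular $\Phi\neq 0$.  By \eqref{positive} we have
$\omega(\Phi)>0$ and $\omega(E\Phi)>1$.  If $\omega(\Phi)\leq 1$, then
$\omega(\Phi)=r/\epsilon$ with $1\leq r\leq\epsilon\leq\mu$, and this is
nonzero in $K$.  The second inequality of \eqref{log} would then give
$\omega(E\Phi)=\omega(\Phi)\leq 1$, a contradiction.  Hence
$\omega(\Phi)>1$.  By \eqref{legendre} and the first inequality of
\eqref{log}, $\omega(g)>1$.

This holds for every extension of $\omega$ to $L$, so all conjugates of
$g$ over $L_0$ have valuation greater than $1$.  The $m$-th coefficient
of the characteristic polynomial of $g$ over $B$ therefore lies in
$(z_1,\ldots,z_n)^{m+1}$.  Setting $t=0$ proves the lemma.

\medskip
We can now verify the assertions of Lemma~\ref{key}.  Let $e$ be as in
Lemma~\ref{integral} and let $\alpha$ be an arc with $\alpha(x_l)\neq
0$.  Then
\begin{equation}\label{arc}
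\ord\alpha(J)<e\ord\alpha(x_l),
\end{equation}
since otherwise $\alpha(g^{\mu})$ would have smaller order than the
image of every other term in the relation of that lemma.  If $q_l\geq
1/2$, we could take $e=2$ and let $\alpha$ parametrize the $x_l$-axis,
contradicting $J\subseteq\mm^2$.  Thus $0<q_l<1/2$.  Taking $e=\lceil
1/q_l\rceil$ in \eqref{arc} gives~(c).

Let $m$ attain the minimum in \eqref{defq}, and put $k_l=m+W_m$.  Then
$W_m<m\leq\mu$, so $k_l<2\mu<p$.  The denominator $h_l$ divides $k_l$,
so $h_l(1-q_l)\leq m\leq\mu$.  This gives~(a).

For (b), say that a series has {\it class\/} $w\in\Gamma$ if $\sum_i
v_iw_i=w$ for each of its monomials $x^v$.  By \eqref{class}, $y_i$ has
class $\gamma-w_i$.  Choose monomials $e_1,\ldots,e_{\mu}$ forming a
basis of $R/J$, hence of $R$ over $K[[y_1,\ldots,y_n]]$.  The expansion
of $x_le_j$ in terms of the products $y^{\beta}e_i$ is unique, so it
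involves only products having the same class as $x_le_j$.  Since $c_m$
is, up to sign, a sum of principal minors of size $m$, it follows that
$\sum_i\beta_i(\gamma-w_i)=mw_l$ for every monomial $y^{\beta}$ of
$c_m$.  For the monomial $y_l^{W_m}$ this says
\[ k_lw_l=(k_lq_l)\gamma. \]
Multiplying \eqref{class} by $k=k_1\cdots k_n$, we find that the integer
$k(q(v)-1)$ annihilates $\gamma$.  It is therefore divisible by $p$,
while $k$ is not.  This gives (b) and completes the proof of
Lemma~\ref{key}, hence of Theorem~\ref{cubic}.

\section{Proof of Theorem \ref{sharp}}

The properties of the polynomials \eqref{T} asserted in
Theorem~\ref{sharp} are checked in section 6.  What remains of Theorems
\ref{sharp} and~\ref{zero} is the following.

\begin{proposition}\label{classify}
In addition to \eqref{hyp}, assume that $\mu\geq 1200$ and
$p>(\mu-3)^3/27$.  If $f$ is not right equivalent to a tame
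quasihomogeneous polynomial, then $n=3$ and $f$ is right equivalent to a
polynomial \eqref{T} satisfying \eqref{D}.
\end{proposition}

{\it Proof}.  For $\mu\geq 1200$ we have $(\mu-3)^3/27>\mu^3/28$ and
$\mu/112>\log_2\mu$.  So by \eqref{twon},
\begin{equation}\label{large}
p>\mu^3/28>4n\mu^2.
\end{equation}
We shall show that the three sets in \eqref{three} contribute additively
to $\mu$.  Call $S\subseteq N$ {\it saturated\/} if $S=\{j:h_j\text{
divides }h\}$ for some positive integer $h<2\mu$.  The sets $S_i$ and
their intersections are saturated.  Put
\[ {\bf a}_S=J+(x_j:j\notin S), \]
so that ${\bf a}_S+{\bf a}_{S'}={\bf a}_{S\cap S'}$.

\begin{lemma}\label{quotient}
If $S$ is saturated, then ${\bf a}_S$ is generated by the $x_j$ with
$j\notin S$ and the partial derivatives of $f_S$.  Moreover,
$\dim_K R/{\bf a}_S=\nu(S)\geq 2^{|S|}$.
\end{lemma}

{\it Proof}.  We may assume $S\neq\emptyset$.  By \eqref{gap} and
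\eqref{large}, a monomial of $f$ adjacent to $S$ has weight either equal
to $1$ or greater than $n+1$.  If its weight is $1$, it involves no
$x_j$ with $j\notin S$, since otherwise $hq_j$ would be an integer.
Thus Lemma~\ref{isolated} applies.

Let $\bar{f}$ and $\bar{J}$ be the images of $f$ and $J$ in $K[[x_i:i\in
S]]$ obtained by setting the other variables equal to zero.  For every
$j\in N$, the image of $\partial f/\partial x_j$ differs from $\partial
f_S/\partial x_j$ by terms of weight greater than $n$.  These lie in
$J(f_S)$ by Lemma~\ref{bezout}.  Hence
\[ J(\bar{f})\subseteq\bar{J}\subseteq J(f_S). \]
By Lemma~\ref{bezout} the two outer ideals have colength $\nu(S)$, so
all three coincide.  The last inequality is \eqref{twon} for $f_S$.

\medskip
We return to the sets $T_1,T_2,T_3$ of \eqref{three}.  Write ${\bf
a}_i={\bf a}_{T_i}$, $\nu_i=\nu(T_i)$, and $\nu_{ij}=\nu(T_i\cap T_j)$.
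By Lemma~\ref{quotient} these numbers are integers, and by \eqref{three}
\begin{equation}\label{product}
p\leq\nu_1\nu_2\nu_3/\nu_{ij}\qquad\text{for $i\neq j$.}
\end{equation}
Together with \eqref{block} and \eqref{large}, this gives $\nu_{ij}\leq
27$, hence $|T_i\cap T_j|\leq 4$.  Put
\[ {\bf b}={\bf a}_1\cap{\bf a}_2\cap{\bf a}_3,\qquad
M=R/(({\bf a}_1\cap{\bf a}_2)+{\bf a}_3). \]
Since $J\subseteq{\bf b}$, we have
\begin{equation}\label{additive}
\mu\geq\dim_K R/{\bf b}=\nu_1+\nu_2+\nu_3-\nu_{12}-\dim_K M.
\end{equation}
The quotient $M/{\bf a}_1M$ has dimension $\nu_{13}$.  The submodule
${\bf a}_1M$ is annihilated by ${\bf a}_2+{\bf a}_3$.  It is generated
by the $x_j$ with $j\notin T_1$, and such an $x_j$ vanishes in $M$
unless $j\in T_2\cap T_3$.  Therefore
\begin{equation}\label{M}
1\leq\dim_K M\leq\nu_{13}+|T_2\cap T_3|\,\nu_{23}\leq 135,
\end{equation}
and $\nu_1+\nu_2+\nu_3\leq\mu+162$.  If two of the $T_i$ met, the
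corresponding $\nu_{ij}$ would be at least $2$, and \eqref{product}
would give
\[ p\leq\frac{1}{2}\Bigl(\frac{\mu+162}{3}\Bigr)^3<
\frac{(\mu-3)^3}{27}. \]
So the $T_i$ are disjoint.  By \eqref{additive} and \eqref{M}, $\dim_K
R/{\bf b}=\nu_1+\nu_2+\nu_3-2$.  On the other hand,
$\nu_1+\nu_2+\nu_3\geq 3p^{1/3}>\mu-3$ by \eqref{product}.  We conclude
that
\begin{equation}\label{four}
\nu_1+\nu_2+\nu_3\leq\mu+2\qquad\text{and}\qquad\dim_K{\bf b}/J\leq 4.
\end{equation}

Next we show that $n=3$.  Put $n_i=|T_i|\geq 1$.  By
Lemma~\ref{quotient}, the ideal ${\bf b}$ contains
\begin{itemize}
\item[(i)] the $n_i$ partial derivatives of $f_{T_i}$, for $i=1,2,3$;
\item[(ii)] the variables $x_j$ with $j\notin T_1\cup T_2\cup T_3$;
\item[(iii)] the products $x_jx_k$ with $j$ and $k$ in two different
sets $T_i$.
\end{itemize}
These $n+n_1n_2+n_1n_3+n_2n_3$ elements are linearly independent modulo
$\mm{\bf b}$.  Indeed, suppose a $K$-linear combination of them lies in
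$\mm{\bf b}$.  Setting the variables outside $T_i$ equal to zero maps
${\bf b}$ into $J(f_{T_i})$, which is minimally generated by the partial
derivatives of $f_{T_i}$.  So the elements (i) have coefficient zero.
The elements (ii) have coefficient zero because $\mm{\bf
b}\subseteq\mm^2$.  Modulo the variables (ii) we have ${\bf
b}\subseteq\mm^2$, hence $\mm{\bf b}\subseteq\mm^3$, so the elements
(iii) have coefficient zero as well.

Since $J$ has $n$ generators, \eqref{four} now gives
$n_1n_2+n_1n_3+n_2n_3\leq 4$.  Thus $n_1=n_2=n_3=1$, and we may assume
$T_i=\{i\}$.  Then $R/({\bf b}+\mm^4)$ is spanned by $1$ and the $x_i^r$
with $1\leq i,r\leq 3$, so it has dimension at most $10$.  As $J$ is
generated by $n$ elements of $\mm^2$,
\[ \dim_K R/(J+\mm^4)\geq\binom{n+3}{3}-n(n+1)=\frac{n^3+5n+6}{6}. \]
For $n\geq 4$ this is at least $15$, contradicting \eqref{four}.  Hence
$n=3$.

The $T_i$ are stable under $\kappa$, so $\kappa$ is the identity.  By
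\eqref{axis}, $f$ has monomials $x_1^a,x_2^b,x_3^c$ with
\[ (q_1,q_2,q_3)=(1/a,1/b,1/c),\qquad
(\nu_1,\nu_2,\nu_3)=(a-1,b-1,c-1). \]
By \eqref{block}, \eqref{large}, and \eqref{product}, we have
$\nu_i>\mu/28>40$ and $\nu_i\nu_j\geq p/\mu>\mu$ for $i\neq j$.  By
\eqref{four} we have $abc\leq(\mu+5)^3/27<2p$.  So for a light monomial
$x^v$, Lemma~\ref{key}(b) forces
\[ abc-v_1bc-v_2ac-v_3ab=p. \]
Since $a,b,c<p$, this equation shows that $a,b,c$ are pairwise coprime.
It then determines $v_1,v_2,v_3$ modulo $a,b,c$, respectively, so there
is only one light monomial.  Lemma~\ref{adjacent}, applied to the three
two-element subsets of $N$, shows that its exponents are at most $1$.
As $f\in\mm^3$, it is $x_1x_2x_3$.  This proves \eqref{D}.

By coprimality, the only monomials of weight $1$ are
$x_1^a,x_2^b,x_3^c$.  Hence
\begin{equation}\label{shape}
f=\lambda x_1x_2x_3+\lambda_1x_1^a+\lambda_2x_2^b+\lambda_3x_3^c+f',
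\end{equation}
where the four coefficients are nonzero and every monomial of $f'$ has
weight $1+rp/(abc)$ for some integer $r\geq 1$.  All terms of $f$ but
the first have degree at least $4$.  Suppose $f'$ has a term of degree
$d$ that involves two different variables, say $x_1x_2\eta$.  By
\eqref{D}, the weight of $\eta$ exceeds $1/c$ by a positive integer
multiple of $p/(abc)$.  The substitution $x_3\mapsto x_3-\eta/\lambda$
therefore preserves the form \eqref{shape}.  It removes the term
$x_1x_2\eta$ and otherwise changes only terms of degree greater than
$d$.

Proceeding by increasing degree and passing to the limit, we may assume
that $f'$ contains only pure powers.  If $x_1^k$ is one of them, then
$(k-a)bc$ is a positive multiple of $p$, so $k>p>2\mu$.  The same holds
for $x_2$ and $x_3$.  Hence $f'\in\mm^{2\mu+1}\subseteq\mm J^2$, and
$f'$ can be removed by Lemma~\ref{tougeron}.  Rescaling the variables
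completes the proof of Proposition~\ref{classify}.

\section{The exceptional singularities}

In this section $K$ has characteristic $p$.  The following proposition
completes the proof of Theorem~\ref{sharp} and justifies the examples
given in section 1.

\begin{proposition}\label{example}
Let $f$ be a polynomial \eqref{T} satisfying \eqref{D}.  Then
$\mu=\tau=a+b+c-1$, and $f$ is not contact equivalent to a
quasihomogeneous polynomial.
\end{proposition}

{\it Proof}.  We have $p\geq abc/4>\max(a,b,c)$.  So $a,b,c$ are nonzero
in $K$, and by \eqref{D} they are pairwise coprime and satisfy
$1/a+1/b+1/c=1$ in $K$.  Hence $f$ satisfies \eqref{euler} with the
coefficients $1/a,1/b,1/c,1/2,\ldots,1/2$, and $f\in J(f)$.

To compute $\mu$ we may take $n=3$.  The curve $\partial f/\partial
x_1=\partial f/\partial x_2=0$ is reduced and has two branches.  One is
the $x_3$-axis.  The other is the closure of the curve
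\[ ax_1^a=bx_2^b,\qquad \lambda x_3=-ax_1^{a-1}/x_2,\qquad x_2\neq 0, \]
on which $x_1,x_2,x_3$ have orders $b$, $a$, $ab-a-b$.  The orders of
$\partial f/\partial x_3=cx_3^{c-1}+\lambda x_1x_2$ on the two branches
are $c-1$ and $a+b$.  Thus $\mu=a+b+c-1$.

Suppose $f$ were contact equivalent to a quasihomogeneous polynomial.
Then the algebra $A=R/(f,J(f))=R/J(f)$ would have a positive grading.
Choosing homogeneous generators, write $A=K[[\xi_1,\xi_2,\xi_3]]/I$,
where the $\xi_i$ have weights $u_i>0$ and $I\subseteq(\xi_1,\xi_2,
\xi_3)^2$ is homogeneous.  The ideal $I$ has three generators, and their
quadratic parts span the space $V$ of conics through three noncollinear
points.  The action of the connected group $K^{\times}$ defined by the
grading preserves $V$, so it fixes these points.  After a homogeneous
linear change of variables we may therefore assume that $V$ is spanned
by the $\xi_i\xi_j$, $i<j$.  Then $I$ is generated by homogeneous
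elements of weights $u_i+u_j$.  Let $u_3$ be the largest weight.  No
generator contains $\xi_3^2$, and none contains $\xi_3^r$ with $r\geq
3$, since $3u_3>u_i+u_j$.  So $I\subseteq(\xi_1,\xi_2)$, contradicting
$\dim_K A<\infty$.

\medskip
{\it Remark}.  For $(a,b,c)=(23,24,25)$ we get $\mu=71$ and
$p=12073>2\mu^2$.  Thus the condition on the corank in the second
assertion of Theorem~\ref{cubic} cannot be dropped.

Finally, we show that the exponent in that assertion is optimal.

\begin{proposition}
For every $\delta>0$ there are infinitely many primes $p$ for which some
$f\in\bar{\bf F}_p[[x_1,x_2]]$ satisfies $\mu=\tau$ and
$p>\mu^{2-\delta}$ but is not contact equivalent to a quasihomogeneous
polynomial.
\end{proposition}

{\it Proof}.  Suppose $a,b\geq 6$ and $p=ab-2a-2b$ is prime, and put
$f=x_1^a+x_1^2x_2^2+x_2^b$.  Then $p>\max(a,b)$ and $2/a+2/b=1$ in
$\bar{\bf F}_p$, so $f\in J(f)$.  From
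\[ \frac{\partial f}{\partial x_1}=x_1(ax_1^{a-2}+2x_2^2),\qquad
\frac{\partial f}{\partial x_2}=x_2(bx_2^{b-2}+2x_1^2) \]
we get $\mu=1+(b-2)+(a-2)+4=a+b+1$.

The cubic parts of these derivatives span the space of binary cubics
vanishing at two points.  As in the proof of Proposition~\ref{example},
a positive grading of $R/J(f)$ would give a presentation with generators
$\xi_1,\xi_2$ of weights $u_1\leq u_2$ and two homogeneous relations
with initial forms $\xi_1^2\xi_2$ and $\xi_1\xi_2^2$.  Both relations
have weight less than $4u_2$, so neither contains a pure power of
$\xi_2$.  This contradicts the finiteness of $\mu$.

It remains to find suitable primes.  The condition on $p$ is
$p+4=(a-2)(b-2)$.  Fix a small $\varepsilon>0$.  By the
Bombieri--Vinogradov theorem \cite[Chapter 28]{Da}, for every large $X$
there exist an odd integer $m\in[X^{1/2-\varepsilon},
2X^{1/2-\varepsilon}]$ and a prime $p\in[X,2X]$ with $p\equiv
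-4\pmod{m}$.  Taking $a=m+2$ and $b=(p+4)/m+2$ gives
$\mu=O(p^{1/2+\varepsilon})$.  For $\varepsilon$ small enough in terms
of $\delta$, this proves the proposition.

\end{document}
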